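\documentclass[12pt]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title{Almost isometric invariants of bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<2$, let $D_1$ be a uniformly squeezing domain, and let $D_2$ be a bounded pseudoconvex domain whose squeezing function has a prescribed lower bound at one point (a $C^2$ boundary suffices). We show that if $A^p(D_1)$ and $A^p(D_2)$ are isomorphic with distortion $1+\ep$ for a small $\ep$, then $D_1$ and $D_2$ are diffeomorphic, by a map which preserves the complex structures and the K\"ahler--Einstein metrics up to $O(\sqrt\ep)$. If $D_1$ is a bounded symmetric domain without factors of rank one, then $D_2$ is biholomorphic to $D_1$. For $1\leq p<2$ this gap phenomenon fails for every other bounded symmetric domain of dimension at least two.
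\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a bounded domain $D\subset\mc^n$ and $p>0$, let $A^p(D)$ be the space of holomorphic functions $f$ on $D$ with $\|f\|:=(\int_D|f|^p)^{1/p}<\infty$, and let
$$B_{D,p}(x):=\sup\{|f(x)|^2:\ f\in A^p(D),\ \|f\|\leq1\}$$
be the $p$-Bergman kernel. It is known that the norm of $A^p(D)$ carries a great deal of information about $D$. For quadratic differentials on Riemann surfaces this goes back to Royden \cite{Roy71}, Lakic \cite{Lak97} and Markovic \cite{Mar03}, and for projective manifolds to Chi and Yau \cite{CY08}. For domains, after the work of Kolaski \cite{Kol81} and of Deng, Wang, Zhang and Zhou \cite{DWZZ20}, Deng, Ning, Wang and Zhou proved the following.

\begin{thm}[\cite{DNWZ22}]\label{thm:old}
Suppose that $p$ is not an even integer, and that the bounded domains $D_1$, $D_2$ are $A^p$-complete and not of boundary blow down type. Then every surjective linear isometry $A^p(D_1)\ra A^p(D_2)$ is induced by a biholomorphic map.
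\end{thm}

The two hypotheses hold, for instance, for pseudoconvex domains with H\"older boundary. In contrast, the isomorphism class of $A^p(D)$ says very little. For $p\geq1$ the space $A^p$ of the disc is isomorphic to $\ell^p$ \cite{LP71}, and the integrable holomorphic quadratic differentials on any Riemann surface of infinite analytic type form a space isomorphic to $\ell^1$ \cite{Fle06}.

The purpose of this paper is to find out what is determined by a norm that is known only up to a small error.

\begin{defn}
A linear bijection $T:A^p(D_1)\ra A^p(D_2)$ is an \emph{$\ep$-isometry} if
\begin{equation}\label{eq:iso}
(1+\ep)^{-1}\|f\|\leq\|Tf\|\leq(1+\ep)\|f\|\quad\text{for all }f.
\end{equation}
\end{defn}

Thus we ask what it means for the Banach--Mazur distance of the two spaces to be close to $1$. For spaces of continuous functions the answer is the theorem of Amir \cite{Ami65} and Cambern \cite{Cam67}. For uniform algebras there is the perturbation theory of Jarosz \cite{Jar85} and Rochberg \cite{Roc86}, who related small distortion to quasiconformal deformations of Riemann surfaces. These results concern supremum norms. We know of no such result in the literature for $A^p$.

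Write $B(r)$ for the ball of radius $r$ about the origin. The \emph{squeezing function} $s_D(x)>0$ is the supremum of all $r$ for which there is an injective holomorphic map $z:D\ra B(1)$ with $z(x)=0$ and $z(D)\supset B(r)$. The domain is \emph{uniformly squeezing} if $\inf s_D>0$. Examples are homogeneous domains, finite dimensional Teichm\"uller spaces, convex domains and strongly pseudoconvex domains with $C^2$ boundary \cite{Yeu09,DGZ16,KZ16}. For a bounded pseudoconvex domain $D$, let $I_D$ be the complex structure and $g_D$ the complete K\"ahler--Einstein metric with Ricci curvature $-1$ \cite{CY80,MY83}.

Our main result is

\begin{thm}\label{thm:main}
Let $0<p<2$, $0<s<1$ and $n,m\geq1$. There are $\ep_0>0$ and $C>0$, depending only on $p,s,n,m$, with the following property. Let $D_1\subset\mc^n$ and $D_2\subset\mc^m$ be bounded pseudoconvex domains with
$$\inf s_{D_1}>s,\qquad \sup s_{D_2}>s,$$
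and let $T:A^p(D_1)\ra A^p(D_2)$ be an $\ep$-isometry with $0<\ep\leq\ep_0$. Then $m=n$, and there is a smooth diffeomorphism $\Phi:D_1\ra D_2$ such that
\begin{itemize}
\item[(1)] $|\Phi^*g_{D_2}-g_{D_1}|+|\Phi^*I_{D_2}-I_{D_1}|\leq C\sqrt\ep$ on $D_1$, the norms being taken with respect to $g_{D_1}$;
\item[(2)] for each $x\in D_1$ there is $h(x)\in\mc^*$ with
$$|h(x)\,Tf(\Phi(x))-f(x)|\leq C\sqrt\ep\,B_{D_1,p}(x)^{1/2}\|f\|,\qquad f\in A^p(D_1).$$
\end{itemize}
\end{thm}

Note that the condition on $D_2$ concerns a single point. It holds as soon as $D_2$ lies in a ball and contains a concentric ball of slightly more than $s$ times the radius. Elsewhere $D_2$ could a priori have holes, cusps or thin necks at arbitrarily small scales. The theorem shows that these cannot be hidden from the norm, however small they are.

If $\partial D_2$ is of class $C^2$, then $s_{D_2}$ tends to $1$ at a boundary point farthest from the origin \cite{DGZ16,KZ16}. If $D_2$ is convex, then $s_{D_2}$ has a lower bound depending only on $m$ \cite{NA17}. So we get

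\begin{cor}
Let $0<p<2$, $m\geq1$, and let $D_1$ be uniformly squeezing. There is $\ep>0$ such that every bounded pseudoconvex domain $D_2\subset\mc^m$ which has $C^2$ boundary or is convex, and for which $A^p(D_2)$ is $\ep$-isometric to $A^p(D_1)$, is diffeomorphic to $D_1$.
\end{cor}

For some domains an almost isometry already determines the complex structure. Call $D_1$ \emph{$A^p$-isolated} if for all $s$ and $m$ there is $\ep>0$ such that every bounded pseudoconvex domain $D_2\subset\mc^m$, with $\sup s_{D_2}>s$ and with $A^p(D_2)$ $\ep$-isometric to $A^p(D_1)$, is biholomorphic to $D_1$. Our second result is

\begin{thm}\label{thm:gap}
Let $D_1$ be a bounded symmetric domain.
\begin{itemize}
\item[(1)] If no irreducible factor of $D_1$ has rank one, then $D_1$ is $A^p$-isolated for all $0<p<2$.
\item[(2)] If $\dim D_1\geq2$ and some irreducible factor has rank one, then $D_1$ is not $A^p$-isolated for any $1\leq p<2$.
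\end{itemize}
\end{thm}

Part (1) combines Theorem \ref{thm:main} with Bamler's rigidity theorem for Einstein metrics \cite{Bam15}. Part (2) shows that the diffeomorphism in Theorem \ref{thm:main} cannot in general be made holomorphic.

Theorem \ref{thm:main} is false for $p\geq2$: the ball and the ball minus a hyperplane then have the same $A^p$ space. It is also false without pseudoconvexity of $D_2$: if $n\geq2$, removing a small closed ball from $B(1)$ hardly changes the norm, by Hartogs' theorem. We do not know whether $\ep_0$ can be chosen independently of $\sup s_{D_2}$.

We now describe the proof. As in \cite{Mar03,DWZZ20,DNWZ22}, we form meromorphic maps $F:D_2\dashrightarrow\mc^n$ from quotients of functions $Tf$, and study them through Rudin's equimeasurability theorem \cite{Rud76}. For an $\ep$-isometry this gives information only in measure, and so it misses everything small. The main step is to show that a local inverse of $F$ on a small ball extends to a ball of definite size. If it did not, the universal covering of a curve in $D_2$ would produce an integrable plurisubharmonic density that is too large at some point (\S\ref{sec:ext}). Such densities are excluded by the $L^2$ theory of $\dbar$ (\S\ref{sec:psh}). The passage from $L^2$ to $L^p$ for $p<2$ follows the ideas of \cite{BP10,NZZ16}. The local inverses are glued in \S\ref{sec:proof}, and Theorem \ref{thm:gap} is proved in \S\ref{sec:sym}.

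\section{Measure theoretic and analytic preparations}\label{sec:prep}

We first need a stable form of Rudin's theorem. An approximate equimeasurability principle appears in \cite{FLMT20}. We obtain an explicit error term by the classical inversion of the cosine transform. Let $\mathbb S$ be the unit sphere of $\mc^{k+1}$, $k\geq1$.

\begin{lem}\label{lem:rudin}
Let $0<p<2$ and $\ep\leq1$. Let $T$ be a linear map from a subspace of $L^p(\mu)$ to $L^p(\nu)$ satisfying \eqref{eq:iso}, and let $f=(f_0,\dots,f_k)$ have entries in this subspace. Let $H$ be a function on $\mc^{k+1}$, smooth off the origin, with $H(t\zeta)=|t|^pH(\zeta)$ for all $t\in\mc$. Then
$$\Big|\int H(Tf)\,d\nu-\int H(f)\,d\mu\Big|\leq C\ep\,\|H\|_{C^M(\mathbb S)}\sum_j\|f_j\|^p,$$
where $C$ and $M$ depend only on $p$ and $k$.
\end{lem}

\begin{proof}
Consider the operator $h\mapsto\int_{\mathbb S}|\langle\,\cdot\,,a\rangle|^ph(a)\,da$ on circle invariant functions, where $da$ is the invariant probability measure. It commutes with the unitary group, so it acts by a scalar on the $j$-th eigenspace of the Laplacian of $\mathbb P^k$. Rodrigues' formula for the zonal functions and $j$ integrations by parts show that this scalar is
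$$\frac{(-1)^jk!}{(j+k-1)!}\int_0^1t^{p/2}\frac{d^j}{dt^j}\big[t^j(1-t)^{j+k-1}\big]dt
=k!\,\Gamma(1+\tfrac p2)\,\frac{\frac p2(\frac p2-1)\cdots(\frac p2-j+1)}{\Gamma(j+k+1+\frac p2)}.$$
Its modulus is at least $c(1+j)^{-k-1-p}$. Hence $H(\zeta)=\int_{\mathbb S}|\langle\zeta,a\rangle|^ph(a)\,da$ with $\|h\|_{L^2}\leq C\|H\|_{C^M}$. Now apply \eqref{eq:iso} to $\langle f,a\rangle$ and integrate in $a$.
\end{proof}

We use the following two theorems. For a holomorphic form $\eta$ of top degree, $|\eta|^2$ denotes the associated measure, normalized so that $|dz_1\wedge\dots\wedge dz_n|^2$ is the Lebesgue measure.

\begin{thm}[H\"ormander \cite{Hor65}; see \cite{Blo05} for this form]\label{thm:hor}
Let $\varphi$ be plurisubharmonic on a pseudoconvex domain, and let $\alpha$ be a smooth $\dbar$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\leq H\,\ddb\varphi$ for a bounded function $H\geq0$. Then there is $v$ with $\dbar v=\alpha$ and $\int|v|^2e^{-\varphi}\leq\int He^{-\varphi}$.
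\end{thm}

\begin{thm}[Ohsawa \cite{Ohs88}]\label{thm:ot}
Let $X$ be a Stein manifold with a nowhere vanishing holomorphic form $\eta$ of top degree, and let $\varphi$ be plurisubharmonic on $X$. Let $Z\subset X$ be a closed submanifold of codimension $k$. Suppose that a holomorphic map $\xi:X\ra\mc^k$ vanishes on $Z$ and has rank $k$ there, and define $\omega$ on $Z$ by $\omega\wedge d\xi_1\wedge\dots\wedge d\xi_k=\eta$. Then each $g\in\mathcal O(Z)$ has a holomorphic extension $S$ with
$$\int_X\frac{|S|^2e^{-\varphi}}{(1+|\xi|^2)^{k+1}}|\eta|^2\leq C_k\int_Z|g|^2e^{-\varphi}|\omega|^2.$$
\end{thm}

In particular, if a pseudoconvex domain in $\mc^n$ lies within distance $r$ of one of its points $z_0$, then it carries a holomorphic function $g$ with
\begin{equation}\label{eq:point}
g(z_0)=1,\qquad \int|g|^2e^{-\varphi}\leq C_nr^{2n}e^{-\varphi(z_0)}.
\end{equation}
The next lemma is the iteration of Berndtsson and P\u aun \cite{BP10}. It is important that the constant does not depend on $q$.

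\begin{lem}\label{lem:lq}
In the setting of Theorem \ref{thm:ot}, let $0<q<2$ and $d\nu=(1+|\xi|^2)^{-k-1}|\eta|^2$. Then $g$ has a holomorphic extension $S$ with $\int_X|S|^qd\nu\leq C_k\int_Z|g|^q|\omega|^2$.
\end{lem}

\begin{proof}
On a Stein open set $X'\Subset X$, choose an extension $S$ minimizing $I=\int_{X'}|S|^qd\nu$. The minimum is finite by Cartan's theorem B, and it is attained by Montel's theorem. Apply Theorem \ref{thm:ot} on $X'$ with $\varphi=(1-\frac q2)\log(|S|^2+t)$, use H\"older's inequality, and let $t\downarrow0$. Minimality gives $I\leq(C_k\int_Z|g|^q|\omega|^2)^{q/2}I^{1-q/2}$. Finally let $X'$ exhaust $X$.
\end{proof}

\section{The meromorphic maps associated to an almost isometry}\label{sec:maps}

In \S\S\ref{sec:maps}--\ref{sec:proof} we keep the hypotheses of Theorem \ref{thm:main}. The positive constants $c,C$ depend only on $p,s,n,m$, unless further parameters are displayed. We always assume that $\ep$ is sufficiently small in terms of $p,s,n,m$ and the parameters of the statement being proved.

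Fix $y\in D_2$ with $s_{D_2}(y)>s$. Let $(D,x)$ be either $(D_1,x)$ with $x$ arbitrary, or $(D_2,y)$. Choose an injective holomorphic map $z^x:D\ra B(1)$ with $z^x(x)=0$ and $z^x(D)\supset B(s)$. Let $\kappa_x$ be its inverse, and put $U_x(r)=\kappa_x(B(r))$. For $f\in A^p(D)$ put
$$f^x=(f\circ\kappa_x)\,J_{\kappa_x}^{2/p}\quad\text{on }B(s),$$
with a fixed branch of the power of the Jacobian. Then $\int_{B(s)}|f^x|^p\leq\|f\|^p$.

In the charts $\kappa_x|_{B(s/2)}$, the metric $g_{D_1}$ is uniformly equivalent to the Euclidean metric, and its derivatives of each order are uniformly bounded \cite{Yeu09}. We write $d$ for its distance. By Cauchy's estimates, if $x'\in U_x(s/2)$, then $z^{x'}\circ\kappa_x$ and its inverse have uniformly bounded derivatives on balls of fixed size about $z^x(x')$ and $0$.

\begin{lem}\label{lem:peak}
There is $\sigma\in(0,s/8)$, depending only on $p,s,n,m$, and there are $\phi_x\in A^p(D)$ with $\|\phi_x\|=1$ and $c\leq|\phi_x^x|\leq C$ on $B(4\sigma)$.
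\end{lem}

\begin{proof}
Apply \eqref{eq:point} on $z^x(D)$ with $z_0=0$ and the pluriharmonic weight $-\frac4p\log|J_{\kappa_x}|$. By H\"older's inequality, $\|g\circ z^x\|\leq C|J_{\kappa_x}(0)|^{2/p}$. Normalize $g\circ z^x$ and use Cauchy's estimates.
\end{proof}

For $f\in A^p(D)$ put $\hat f=(f/\phi_x)\circ\kappa_x$, so that $|\hat f|\leq C\|f\|$ on $B(4\sigma)$. For $x\in D_1$ define
$$u_0=T\phi_x,\qquad u_j=T(\phi_xz_j^x),\qquad F_x=(u_1/u_0,\dots,u_n/u_0),$$
and let $u=(u_0,\dots,u_n)$. The map $F_x$ is holomorphic on the pseudoconvex domain $Y_x=D_2\setminus u_0^{-1}(0)$.

\begin{lem}\label{lem:measure}
For $\chi\in C_c^\infty(\mc^n)$ and $f\in A^p(D_1)$ with $\|f\|\leq1$,
\begin{gather}
\Big|\int_{D_2}\chi(F_x)|u_0|^p-\int_{D_1}\chi(z^x)|\phi_x|^p\Big|\leq C(\chi)\,\ep,\label{eq:a}\\
\int_{\{|F_x|<2\sigma\}}\min\big(1,|Tf/u_0-\hat f(F_x)|^2\big)|u_0|^p\leq C\ep.\label{eq:b}
\end{gather}
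Here $C(\chi)$ depends on bounds for the support and for finitely many derivatives of $\chi$. The same statements hold for $T^{-1}$ and the point $y$.
\end{lem}

\begin{proof}
For \eqref{eq:a}, apply Lemma \ref{lem:rudin} to $H(\zeta_0,\zeta')=|\zeta_0|^p\chi(\zeta'/\zeta_0)$.

For \eqref{eq:b}, take $0\leq\chi_1\in C_c^\infty(B(3\sigma))$ equal to $1$ on $B(2\sigma)$, and $\chi_2\in C_c^\infty(\mc)$ with $\chi_2(0)=1$ and $1-\chi_2(v)\geq c\min(1,|v|^2)$. Apply Lemma \ref{lem:rudin} in the same way to the tuple $(\phi_x,\phi_xz^x,f)$ and the function $\chi_1(z)\chi_2(v-\hat f(z))$. Subtract the result from \eqref{eq:a} for $\chi_1$. The two integrals over $D_1$ cancel, since $z^x$ is injective.
\end{proof}

The following notion is basic in what follows.

\begin{defn}
Suppose $m=n$, $0<r\leq\sigma$ and $a>0$. An \emph{$(r,a)$-sheet over $x\in D_1$} is a holomorphic map $G:B(r)\ra Y_x$ with $F_x\circ G=\mathrm{id}$, whose density
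$$\mu_G:=|u_0\circ G|^p|J_G|^2$$
satisfies $\mu_G(0)\geq a$.
\end{defn}

On a sheet, the information in measure becomes uniform.

\begin{lem}\label{lem:sheet}
Let $G$ be an $(r,a)$-sheet over $x$. On $B(3r/4)$ we have $c(r,a)\leq\mu_G\leq C$, and
$$|(Tf/u_0)\circ G-\hat f|\leq C(r,a)\sqrt\ep\,\|f\|,\qquad f\in A^p(D_1).$$
\end{lem}

\begin{proof}
By \eqref{eq:a}, the integral of $\mu_G$ over a ball of radius $r/16$ centered in $B(7r/8)$ is at most $Cr^{2n}+C(r)\ep$. Since $\log\mu_G$ is pluriharmonic, $\mu_G\leq C$ on $B(7r/8)$. Harnack's inequality gives the lower bound on $B(13r/16)$.

Let $\|f\|=1$ and $g=(Tf/u_0)\circ G$. Since $\int|g|^p\mu_G\leq C$, we have $|g|\leq C(r,a)$ on $B(25r/32)$. Then \eqref{eq:b} bounds the integral of $|g-\hat f|^2$ over this ball by $C(r,a)\ep$, and the mean value inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:first}
We have $m=n$, and there is a $(c,c)$-sheet over some point of $D_1$.
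\end{prop}

\begin{proof}
Let $f_0=T^{-1}\phi_y$, and let $\Theta=F_y$ be the meromorphic map from $D_1$ to $\mc^m$ associated to $T^{-1}$. For $g\in A^p(D_1)$ put $\check g=(Tg/\phi_y)\circ\kappa_y$. Let $\mu$ be the measure with density $|f_0|^p$, and let $E=\{|\Theta|<\sigma\}$. By \eqref{eq:a}, $\mu(E)\geq c_1$. We argue in two steps.

\emph{Step 1. There is $x\in E$ with $|f_0^x(0)|\geq c$.}

Choose points $x_i$ such that the sets $U_{x_i}(\sigma)$ cover $D_1$ and the sets $U_{x_i}(2\sigma)$ have bounded overlap. Put $a_i=\mu(U_{x_i}(2\sigma))^{1/p}\phi_{x_i}$. Then
$$\sum\|a_i\|^p\leq C,\qquad |f_0|\leq C|a_i|\ \text{ on }U_{x_i}(\sigma).$$
Partition $E$ into Borel sets $Q_i\subset U_{x_i}(\sigma)$. It suffices to show that $\max\mu(Q_i)\geq c$.

Keep a finite set $I$ of indices with $\sum_I\mu(Q_i)\geq c_1/2$, and let $a=(a_i)_{i\in I}$. Since $p<2$, we have $\int|a|^p\leq C$. Hence we can fix $M$ so that the set of points $\xi\in Q_i$, $i\in I$, with $|a(\xi)|>M|a_i(\xi)|$ has $\mu$-measure at most $c_1/8$.

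For $t\in\mc^I$ put $g_t=\sum t_ia_i$. Let $N$ be an integer, and let $Z\subset\mc^I$ be the subspace on which $\check g_t$ vanishes to order at least $N$ at $0$. Its codimension is at most $N^m$. Let $P$ be the orthogonal projection onto $Z$, and let $t$ be a standard Gaussian vector in $Z$. Then $g_t(\xi)$ is Gaussian with variance $|P\overline{a(\xi)}|^2$, so $\mathbb E\|g_t\|^p\leq C$.

By the Schwarz lemma, $|\check g_t|\leq C4^{-N}\|g_t\|$ on $B(\sigma)$. Therefore \eqref{eq:b} bounds $\int_E\min(1,|g_t/f_0|^2)\,d\mu$ by $C(\ep+4^{-N})\max(1,\|g_t\|)^2$. This integral is also at most $C$. Combining the two bounds, we get
\begin{equation}\label{eq:gauss}
\mathbb E\int_E\min(1,|g_t/f_0|^2)\,d\mu\leq C(\ep+4^{-N})^{p/2}.
\end{equation}

On the other hand, at most $4M^2N^m$ of the standard basis vectors $e_i$ satisfy $|e_i-Pe_i|>1/(2M)$. Suppose that all $\mu(Q_i)$ are less than $c_1/(32M^2N^m)$. Then the points $\xi\in Q_i$, $i\in I$, with
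$$|a(\xi)|\leq M|a_i(\xi)|\quad\text{and}\quad|e_i-Pe_i|\leq1/(2M)$$
form a set of $\mu$-measure at least $c_1/4$. At such a point,
$$|P\overline{a(\xi)}|\geq|\langle\overline{a(\xi)},Pe_i\rangle|\geq\tfrac12|a_i(\xi)|\geq c|f_0(\xi)|.$$
So the left side of \eqref{eq:gauss} has a positive lower bound independent of $N$. This is a contradiction for a fixed large $N$ and small $\ep$.

\emph{Step 2. Construction of the sheet.}

Take $x$ from Step 1. On a ball of fixed size about $0$ we have $|f_0^x|\geq c$, and $\theta=\Theta\circ\kappa_x$ is holomorphic with values in $B(2\sigma)$. By \eqref{eq:b} and the mean value inequality,
$$g^x/f_0^x=\check g\circ\theta+O(\sqrt\ep\,\|g\|)$$
on a smaller ball of fixed size. Take $g=\phi_x$ and $g=\phi_xz_j^x$. We find that $|\check\phi_x|\geq c$ on a ball of fixed size about $\theta(0)$, that $L=F_x\circ\kappa_y$ is holomorphic and bounded there, and that
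$$L\circ\theta=\mathrm{id}+O(\sqrt\ep)$$
on a ball of fixed size about $0$. Hence $n\leq m$.

If $n<m$, the $\eta$-neighborhood of the image of this last ball under $\theta$ has volume at most $C\eta^2$. Then \eqref{eq:a} for $T^{-1}$ gives $c\leq C\eta^2+C(\eta)\ep$, which is false for a small fixed $\eta$. So $m=n$, and $G=\kappa_y\circ\theta\circ(L\circ\theta)^{-1}$ is the required sheet. Indeed,
$$\mu_G(0)=|\check\phi_x|^p|\phi_y^y|^p|J_L|^{-2}\geq c,$$
where the right side is evaluated at $z^y(G(0))$.
\end{proof}

\section{Plurisubharmonic functions on a sheet}\label{sec:psh}

From now on $m=n$. For a plurisubharmonic function $\psi$ on $D_2$ and a sheet $G$, put $\tilde\psi=\psi\circ G+\log|J_G|^2$. The mean value inequality bounds $e^{\tilde\psi}$ by $Cr^{-2n}\int e^\psi$ near $0$. We show that the power of $r$ can be almost entirely removed.

\begin{prop}\label{prop:psh}
Let $\delta>0$, and let $G$ be an $(r,a)$-sheet over $x$. If $\ep$ is small in terms of $r,a,\delta$, then:
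\begin{itemize}
\item[(1)] $\mu_G\geq c(\delta)r^\delta$ on $B(r/4)$;
\item[(2)] $e^{\tilde\psi}\leq C(\delta)r^{-\delta}\int_{D_2}e^\psi$ on $B(r/4)$, for every plurisubharmonic function $\psi$ on $D_2$;
\item[(3)] $G$ is the only $(r,a)$-sheet over $x$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\beta=2/p-1>0$. For a function $\Psi$ with $\int e^\Psi\leq C$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|f\|^2\leq C\int|f|^2e^{-\beta\Psi}.
\end{equation}
Normalize $\psi$ and replace it by $\max(\psi,p\log|u_0|)$. We may thus assume that $\int e^\psi\leq C$ and $\tilde\psi\geq\log\mu_G$. Then $|\tilde\psi|\leq C(r,a)$ on $B(3r/4)$. Fix $z_0\in B(r/4)$ and write $t=z-z_0$.

\emph{Step 1. The weight.}

Fix an integer $N$ with $\theta_1:=4n/((2-p)N)\leq\frac12$. We may assume that $\theta_2:=2\delta/(2-p)\leq\frac12$. Let $P=(P_1,\dots,P_n)$, where $P_j=T(\phi_x(z_j^x-z_{0,j})^N)$, and define
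$$\psi_1=(1-\theta_1-\theta_2)\log|u_0|^p+\theta_1\log|P|^p+\theta_2\log\Big(\sum_{j=1}^n|u_j-z_{0,j}u_0|^2+r^2|u_0|^2\Big)^{p/2}.$$
This function is plurisubharmonic on $D_2$, and $\int e^{\psi_1}\leq C$. Put $\varphi=\frac\beta2(\psi+\psi_1)$, so that \eqref{eq:holder} applies with $\beta\Psi=\varphi$.

For a function $f$ on $D_2$ put $\tilde f=(f\circ G)J_G^{2/p}$. The pullback under $G$ of the measure with density $|f|^2e^{-\varphi}$ has density $|\tilde f|^2e^{-\varphi_0-\tau}$, where
$$\varphi_0=\frac\beta2(\tilde\psi+\log\mu_G),\qquad
\tau=\frac{2n}N\log\Big|\frac P{u_0}\circ G\Big|+\frac\delta2\log(|t|^2+r^2).$$
By Lemma \ref{lem:sheet}, for $|t|<r/4$,
\begin{equation}\label{eq:monomial}
|(P_j/u_0)\circ G-t_j^N|\leq C(r,a)\sqrt\ep.
\end{equation}
So on the shell $r/8\leq|t|\leq r/5$ we have
$$e^{-\tau}\leq Cr^{-2n-\delta},\qquad \ddb(\varphi\circ G)\geq c\,\delta r^{-2}\,\ddb|t|^2.$$

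\emph{Step 2. A holomorphic function on $D_2$.}

By \eqref{eq:point}, there is a holomorphic function $g$ on $\{|t|<r/4\}$ with $g(z_0)=1$ and $\int|g|^2e^{-\varphi_0}\leq Cr^{2n}e^{-\varphi_0(z_0)}$. Choose a cutoff $\chi$ with $\chi=1$ for $|t|\leq r/8$, $\chi=0$ for $|t|\geq r/5$, and $|d\chi|\leq C/r$. Let $h$ be the function on $D_2$ which vanishes off the sheet and satisfies $\tilde h=\chi g$. Theorem \ref{thm:hor} gives $v$ with $\dbar v=\dbar h$ and
$$\int_{D_2}|v|^2e^{-\varphi}\leq A:=C(\delta)r^{-\delta}e^{-\varphi_0(z_0)}.$$
Apply \eqref{eq:holder} to $v$, and also to $h$ with $\Psi=\frac12(\psi+p\log|u_0|)$. It follows that $f=h-v$ belongs to $A^p(D_2)$ and $\|f\|^2\leq CA$.

\emph{Step 3. The value at $z_0$.}

On $\{|t|<r/8\}$ the function $\tilde v$ is holomorphic, and by \eqref{eq:monomial}
$$e^{-\varphi_0-\tau}\geq c(r,a)(|t|^N+\sqrt\ep)^{-2n/N}.$$
The right side is radial, and its integral tends to infinity as $\ep\ra0$. Since $A\leq C(r,a,\delta)$, the mean value inequality shows that $\tilde v(z_0)\ra0$ as $\ep\ra0$, uniformly for fixed $r,a,\delta$. In particular $|\tilde f(z_0)|\geq1/2$.

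\emph{Step 4. Proof of (1) and (2).}

Lemma \ref{lem:sheet}, applied to $T^{-1}f$, gives $|\tilde f(z_0)|\leq C\mu_G(z_0)^{1/p}\|f\|$. Hence $1\leq CA\,\mu_G(z_0)^{2/p}$, that is,
$$\big(e^{\tilde\psi}/\mu_G\big)^{\beta/2}\leq C(\delta)r^{-\delta}\mu_G\quad\text{at }z_0.$$
The left side is at least $1$, which proves (1). Since $\mu_G\leq C$ and $\delta$ is arbitrary, (2) also follows.

\emph{Step 5. Proof of (3).}

Let $G'\neq G$ be another $(r,a)$-sheet over $x$. Two distinct local inverses of $F_x$ on a ball have disjoint images. Carry out the construction with $\psi=p\log|u_0|$ and $z_0=0$. We obtain $f$ with $\|f\|\leq C(r,a,\delta)$ and $|(f/u_0)(G(0))|\geq c$. On the image of $G'$ we have $f=-v$, and \eqref{eq:monomial} holds for $G'$ as well. So the argument of Step 3 shows that $(f/u_0)(G'(0))\ra0$ as $\ep\ra0$. But by Lemma \ref{lem:sheet}, the two values of $f/u_0$ differ by at most $C(r,a,\delta)\sqrt\ep$. This is a contradiction.
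\end{proof}

\section{Extension of sheets}\label{sec:ext}

The aim of this section is to prove the following.

\begin{prop}\label{prop:ext}
There is $c_0>0$, independent of $r$ and $a$, such that if $\ep$ is small in terms of $r$ and $a$, every $(r,a)$-sheet extends as a sheet to the ball of radius $\min(\sigma,c_0\sqrt r)$.
\end{prop}

\begin{proof}
Let $G$ be the sheet and $F=F_x$. The set $\Omega=\{w\in Y_x:J_F(w)\neq0\}$ is a Stein Riemann domain over $\mc^n$ via $F$. The boundary distance of a Riemann domain is the infimum of the directional boundary distances. So it suffices to lift to $\Omega$, starting at $G(0)$, the disc of radius $c_0\sqrt r$ in each complex line through $0$. After a unitary change of $z^x$, we may take the first coordinate axis.

Write $F=(F_1,F')$. For $b,e\in\mc^{n-1}$ with $|b|<r/4$ and $|e|<1$, let $R(b,e)$ be the largest radius of a disc on which $t\mapsto(t,b+te)$ lifts to $\Omega$, starting at $G(0,b)$. Clearly $R\geq r/2$. Moreover $R$ is a directional boundary distance in the Stein Riemann domain
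$$\Omega\times\mc^{n-1}\ra\mc^{2n-1},\qquad (w,e)\mapsto(F_1(w),\,F'(w)-F_1(w)e,\,e).$$
By Oka's theorem (see \cite[Chapter 2]{JP00}), $-\log R$ is plurisubharmonic. We will prove that
\begin{equation}\label{eq:goal}
R(b,e)\geq cr^{1/3}\quad\text{on at least three quarters of the set of parameters }(b,e).
\end{equation}
The mean value inequality then gives $R(0,0)\geq(cr^{1/3})^{3/4}(r/2)^{1/4}=c_0\sqrt r$, as required. If $n=1$ there are no parameters; in that case Step 1 below is trivial, and no extension is needed in Step 2.

\emph{Step 1. Most slices have bounded mass.}

Put $\xi=F'-F_1e-b$. By Sard's theorem, for almost all $(b,e)$ the set $\Lambda_{b,e}=\xi^{-1}(0)\subset Y_x$ is a smooth curve on which $\xi$ has maximal rank. Let $\omega$ be the $1$-form on it given by $\omega\wedge d\xi_1\wedge\dots\wedge d\xi_{n-1}=dw_1\wedge\dots\wedge dw_n$. Along the curve we have
\begin{equation}\label{eq:omega}
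dF_1=J_F\,\omega.
\end{equation}
For $z\in\mc^n$, the set $\{e:|e|<1,\ |z'-z_1e|<r/4\}$ has volume at most $Cr^{2n-2}(r^2+|z|^2)^{1-n}$. By Fubini's theorem, the average of $\int_{\Lambda_{b,e}}|u|^p|\omega|^2$ over the parameters is therefore at most
$$C\int_{D_2}(r^2+|F|^2)^{1-n}|u|^p\leq C+C\int_{D_1}|z^x|^{2-2n}|\phi_x|^p+C(r)\ep\leq C.$$
Here we used \eqref{eq:a} on $\{|F|\leq1\}$, and the boundedness of $\phi_x^x$ near $0$. Hence for at least three quarters of the parameters,
\begin{equation}\label{eq:mass}
\int_{\Lambda_{b,e}}|u|^p|\omega|^2\leq C.
\end{equation}
Fix such a pair $(b,e)$. Put $w=G(0,b)$, and let $\Lambda$ be the component of $\Lambda_{b,e}$ containing $w$. Below, $J_G$ and $\mu_G$ are evaluated at $(0,b)$.

\emph{Step 2. A plurisubharmonic function from the universal covering.}

The curve $\Lambda$ is Stein and hyperbolic, since it lies in $D_2$. Let $\varpi:\Delta\ra\Lambda$ be the universal covering by the unit disc, with $\varpi(0)=w$, and write $\varpi^*\omega=h\,d\zeta$. Define $\psi_0$ on $\Lambda$ by
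$$e^{\psi_0(w')}=\sum_{\varpi(\zeta)=w'}|h(\zeta)|^{-2}.$$
Thus $e^{\psi_0}|\omega|^2$ is the direct image of the area measure of $\Delta$, and it has total mass $\pi$. Locally the series is a sum of squared moduli of holomorphic functions. Hence it converges locally uniformly, and $\psi_0$ is subharmonic. We claim that, for every $\delta>0$,
\begin{equation}\label{eq:claim}
e^{\psi_0(w)}|J_G|^2\leq C(\delta)r^{-\delta}.
\end{equation}

Apply Theorem \ref{thm:ot} on $\Lambda$ to the point $w$ and the weight $(k-1)\psi_0$, using a bounded function with a simple zero at $w$. We get $g\in\mathcal O(\Lambda)$ with $g(w)=1$ and
$$\int_\Lambda|g|^2e^{-(k-1)\psi_0}|\omega|^2\leq Ke^{-(k-1)\psi_0(w)},$$
where $K$ may depend on $\Lambda$ and $w$ but not on $k$. Put $q=2/k$. For large $k$, H\"older's inequality gives
$$\int_\Lambda|g|^q|\omega|^2\leq K^{1/k}\big(\pi e^{-\psi_0(w)}\big)^{1-1/k}\leq4e^{-\psi_0(w)}.$$
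By Lemma \ref{lem:lq}, there is $S\in\mathcal O(Y_x)$ with $S(w)=1$ and
$$\int_{Y_x}|S|^q(1+|F|^2)^{-n}\leq Ce^{-\psi_0(w)}.$$

Since $|u|^2=|u_0|^2(1+|F|^2)$, the function $|S|^q|u_0|^{2n}$ is locally integrable on $D_2$. Near a smooth point of $u_0^{-1}(0)$, choose coordinates in which this hypersurface is $\{t=0\}$. Apply the mean value inequality on polydiscs of radius $|t|/2$ in the variable $t$ and of fixed radius in the other variables. It shows that $|S|^q|u_0|^{2n}=O(|t|^{-2})$, so $|S|^q|u_0|^{2n+2}$ is bounded near such a point. Consequently
$$\psi=\theta\log\big(|S|^q|u_0|^{2n+2}\big),\qquad \theta=\frac p{p+2n+2},$$
extends plurisubharmonically across the smooth part of the hypersurface. It then extends across the singular part, which has codimension at least two.

Note that $(2n+2)\theta=p(1-\theta)$. By H\"older's inequality,
$$\int_{D_2}e^\psi\leq\Big(\int|S|^q(1+|F|^2)^{-n}\Big)^\theta\Big(\int|u|^p\Big)^{1-\theta}\leq Ce^{-\theta\psi_0(w)}.$$
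On the other hand, $e^{\tilde\psi(0,b)}=\mu_G^{1-\theta}|J_G|^{2\theta}$. Parts (1) and (2) of Proposition \ref{prop:psh} now give \eqref{eq:claim}.

\emph{Step 3. A large disc in the slice.}

Choose $A=C(\delta)r^{-\delta}\geq1$ such that $e^{\psi_0(w)}|J_G|^2\leq A$ and $\mu_G\geq1/A$. Put $\ell=|(F_1\circ\varpi)'(0)|$, so that $|h(0)|=\ell|J_G|$ by \eqref{eq:omega}. If $\Gamma$ is the group of deck transformations, the bound on $\psi_0(w)$ reads
$$\sum_{\gamma\in\Gamma}|\gamma'(0)|^2\leq A\ell^2.$$
If $\zeta$ and $\gamma(\zeta)$ both lie in $\{|\zeta|<1/2\}$, then $|\gamma(0)|\leq4/5$, and so $|\gamma'(0)|\geq9/25$. Hence $\varpi$ has multiplicity at most $8A\ell^2$ on this disc. The term $\gamma=\mathrm{id}$ also gives $\ell^2\geq1/A$.

Put $a_j=(u_j\circ\varpi)h^{2/p}$ for $j=0,1$. By \eqref{eq:mass},
$$\int_{|\zeta|<1/2}|a_j|^p\leq CA\ell^2,\qquad\text{while}\qquad|a_0(0)|^p=\mu_G\,\ell^2\geq\ell^2/A.$$
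Thus $|a_j|\leq CA^{2/p}|a_0(0)|$ for $|\zeta|<1/4$. On a disc of radius $\rho=cA^{-2/p}$ we then have $|a_0|\geq|a_0(0)|/2$, and $F_1\circ\varpi=a_1/a_0$ is bounded by $L=CA^{2/p}$.

The function $F_1\circ\varpi$ vanishes at $0$. By Landau's theorem it has a holomorphic inverse on the disc of radius $c\rho^2\ell^2/L\geq cA^{-1-6/p}$. Composing this inverse with $\varpi$ gives a lift of $t\mapsto(t,b+te)$, which lies in $\Omega$ by \eqref{eq:omega}. Taking $\delta=\frac13(1+6/p)^{-1}$, we obtain \eqref{eq:goal}.
\end{proof}

The iterates of $r\mapsto c_0\sqrt r$ converge to $c_0^2$. Put $r_0=\min(\sigma,c_0^2/2)$. Finitely many applications of Proposition \ref{prop:ext}, followed by Proposition \ref{prop:psh}, give

\begin{cor}\label{cor:ext}
There are $r_0,a_0>0$, depending only on $p,s,n$, such that if $r\leq r_0$ and $\ep$ is small in terms of $r$ and $a$, every $(r,a)$-sheet over $x$ extends to an $(r_0,a_0)$-sheet. There is at most one $(r_0,a_0)$-sheet over $x$.
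\end{cor}

\section{The diffeomorphism associated to an almost isometry}\label{sec:proof}

We denote the $(r_0,a_0)$-sheet over $x$, when it exists, by $G_x$.

\begin{lem}\label{lem:transfer}
The sheet $G_x$ exists for every $x\in D_1$. There is $r_1\geq c$ such that if $x'\in U_x(r_0/2)$, then $G_{x'}(B(r_1))\subset G_x(B(3r_0/4))$ and
$$G_x^{-1}\circ G_{x'}=z^x\circ\kappa_{x'}+O(\sqrt\ep)\quad\text{on }B(r_1).$$
\end{lem}

\begin{proof}
Suppose that $G_x$ exists, and let $x'\in U_x(r_0/2)$. On a ball of fixed size about $z^x(x')$ we have $|(\phi_{x'}/\phi_x)\circ\kappa_x|\geq c$. Apply Lemma \ref{lem:sheet} to $\phi_{x'}$ and $\phi_{x'}z_j^{x'}$. On this ball we get
$$|(T\phi_{x'}/T\phi_x)\circ G_x|\geq c,\qquad F_{x'}\circ G_x=z^{x'}\circ\kappa_x+O(\sqrt\ep).$$
So $F_{x'}\circ G_x$ has an inverse $\iota=z^x\circ\kappa_{x'}+O(\sqrt\ep)$ on a ball $B(r_1)$ of fixed size, and $G_x\circ\iota$ is an $(r_1,c)$-sheet over $x'$. By Corollary \ref{cor:ext}, it extends to $G_{x'}$.

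Thus the set of $x$ for which $G_x$ exists is open and closed. It is nonempty by Proposition \ref{prop:first} and Corollary \ref{cor:ext}.
\end{proof}

Put $V_x=G_x(B(r_0/2))$, and let $\Pi_x=\kappa_x\circ G_x^{-1}$ on $V_x$. Lemma \ref{lem:transfer} gives
\begin{equation}\label{eq:near}
w\in G_{\Pi_x(w)}(B(C\sqrt\ep))\qquad\text{for }w\in V_x.
\end{equation}

\begin{lem}\label{lem:cover}
The sets $V_x$ cover $D_2$, and $d(\Pi_x,\Pi_{x'})\leq C\sqrt\ep$ on $V_x\cap V_{x'}$.
\end{lem}

\begin{proof}
For $\xi\in D_1$ and $w\in D_2$, define functionals on $A^p(D_1)$ by $e_\xi(f)=f(\xi)/\phi_\xi(\xi)$ and $l_w(f)=Tf(w)$. We have $1\leq\|e_\xi\|\leq C$. Put
$$\varrho(w,\xi)=\inf_{h\in\mc}\|hl_w-e_\xi\|.$$
By Lemma \ref{lem:sheet},
\begin{equation}\label{eq:functional}
\varrho(w,\Pi_x(w))\leq C\sqrt\ep\qquad\text{for }w\in V_x.
\end{equation}

Suppose that $\varrho(w,\xi)$ and $\varrho(w,\xi')$ are both less than a small number $\eta$. Then $\|e_{\xi'}-he_\xi\|\leq C\eta$ for some $h\in\mc$. Evaluating at $\phi_{\xi'}z_j^\xi$ gives $|z^\xi(\xi')|\leq C\eta$, hence $d(\xi,\xi')\leq C\eta$. This proves the second assertion.

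The union of the $V_x$ is open. Suppose that points $w_j\in V_{x_j}$ converge to $w\in D_2$, and put $\xi_j=\Pi_{x_j}(w_j)$. Since $l_{w_j}\ra l_w\neq0$ in norm, \eqref{eq:functional} gives $\varrho(w,\xi_j)\leq C\sqrt\ep$ for large $j$. So $d(\xi_i,\xi_j)\leq C\sqrt\ep$ for large $i,j$. Fix such an $i$. By \eqref{eq:near} and Lemma \ref{lem:transfer}, the points $w_j$ with $j$ large lie in $G_{\xi_i}(B(C\sqrt\ep))$, which is relatively compact in $V_{\xi_i}$. Hence the union is also closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first glue the maps $\Pi_x$ and then compare the metrics.

\emph{Step 1. The diffeomorphism.}

Choose a uniformly separated set of points $x_i$ such that the $U_{x_i}(r_0/32)$ cover $D_1$. By \eqref{eq:near} and Lemmas \ref{lem:transfer} and \ref{lem:cover}, the sets $G_{x_i}(B(r_0/16))$ cover $D_2$, and the $V_{x_i}$ have bounded overlap.

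Suppose that $w=G_x(z)$ with $|z|<r_0/4$, and that $w\in G_{x_i}(B(r_0/8))$. By Lemma \ref{lem:cover}, the point $x'=\kappa_x(z)$ lies in $U_{x_i}(r_0/4)$. Apply Lemma \ref{lem:transfer} to the pairs $(x,x')$ and $(x_i,x')$. We find that
$$G_{x_i}^{-1}\circ G_x=z^{x_i}\circ\kappa_x+O(\sqrt\ep)$$
on a ball of fixed size about $z$. By Cauchy's estimates, the same holds in $C^6$ on a smaller ball.

Take a cutoff $0\leq\chi\in C_c^\infty(B(r_0/8))$ equal to $1$ on $B(r_0/16)$, and normalize the functions $\chi\circ G_{x_i}^{-1}$ to a partition of unity $\{\chi_i\}$ on $D_2$. Let $\Pi(w)$ be the Riemannian center of mass \cite{Kar77} of the points $\Pi_{x_i}(w)$ with weights $\chi_i(w)$. The center of mass depends smoothly on the points and the weights, with uniform bounds in our charts, and it equals the common point when all the points coincide. Therefore, for every $x\in D_1$,
\begin{equation}\label{eq:Pi}
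z^x\circ\Pi\circ G_x=\mathrm{id}+O(\sqrt\ep)\quad\text{in }C^6(B(r_0/4)).
\end{equation}
It follows that $\Pi:D_2\ra D_1$ is a surjective local diffeomorphism. If $\Pi(w)=x$, then $w\in G_x(B(C\sqrt\ep))$ by \eqref{eq:near} and Lemma \ref{lem:transfer}. Since $\Pi$ is injective on this set by \eqref{eq:Pi}, it is a diffeomorphism.

Put $\Phi=\Pi^{-1}$. The estimate for the complex structures follows from \eqref{eq:Pi}. Lemma \ref{lem:sheet} gives $\varrho(\Phi(x),x)\leq C\sqrt\ep$. This proves (2), because $|\phi_x(x)|\leq B_{D_1,p}(x)^{1/2}$.

\emph{Step 2. The K\"ahler--Einstein metrics.}

Let $\omega_1$ be the K\"ahler form of $g_{D_1}$, so that $\omega_1=\ddb\log\omega_1^n$. On $D_2$ put $W=\Pi^*\omega_1^n$ and $\omega_2=\ddb\log W$. By \eqref{eq:Pi}, the coefficients of $\omega_2$ in the chart $G_x$ differ from those of $\omega_1$ in the chart $\kappa_x$ by $O(\sqrt\ep)$ in $C^2(B(r_0/4))$. Hence $\omega_2$ is a complete K\"ahler metric of bounded geometry, and $\log(W/\omega_2^n)=O(\sqrt\ep)$ in $C^1$.

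In the H\"older spaces defined by the charts $G_x$, the operator $\Delta_{\omega_2}-1:C^{2,\alpha}\ra C^{0,\alpha}$ has a uniformly bounded inverse, by the maximum principle on complete manifolds and Schauder's estimates \cite{CY80}. By the contraction principle, the equation
$$(\omega_2+\ddb v)^n=e^vW$$
has a solution with $\|v\|_{C^{2,\alpha}}\leq C\sqrt\ep$. The metric $\omega_2+\ddb v$ is smooth, complete and K\"ahler--Einstein with Ricci curvature $-1$. By uniqueness it is the K\"ahler form of $g_{D_2}$. This proves (1).
\end{proof}

\section{Bounded symmetric domains}\label{sec:sym}

In this section we prove Theorem \ref{thm:gap}. We need the following result.

\begin{thm}[{Bamler \cite[Corollary 1.3]{Bam15}}]\label{thm:bamler}
Let $(M,\bar g)$ be an Einstein symmetric space of noncompact type without real or complex hyperbolic factors. There is $\eta>0$ such that every Einstein metric $g$ on $M$ with the same Einstein constant and with $(1-\eta)\bar g<g<(1+\eta)\bar g$ is isometric to $\bar g$.
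\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:gap} (1)]
The domain $D_1$ is homogeneous, hence uniformly squeezing. For small $\ep$, Theorems \ref{thm:main} and \ref{thm:bamler} show that $(D_2,g_{D_2})$ is isometric to $(D_1,g_{D_1})$. An isometry transports $I_{D_2}$ to a parallel complex structure on $D_1$. This structure commutes with the holonomy group, so it preserves each irreducible factor and equals $\pm I_{D_1}$ there. Every irreducible bounded symmetric domain has an antiholomorphic automorphism. Hence $D_2$ is biholomorphic to $D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap} (2)]
Write $D_1=\mathbb B^k\times Z$, where $\mathbb B^k$ is the unit ball and $Z$ is a point or a circled symmetric domain contained in a unit ball. For small $t>0$ we construct a pseudoconvex domain $D(t)$, not biholomorphic to $D_1$, together with an $O(t)$-isometry $A^p(D_1)\ra A^p(D(t))$. All the $D(t)$ will lie between two fixed balls about $0$, so their squeezing functions have a common lower bound at $0$.

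\emph{Case 1: $k\geq2$.}

Let $\rho_t=|z|^2+t\operatorname{Re}z_1^2-1$, $E_t=\{\rho_t<0\}\subset\mc^k$, and $D(t)=E_t\times Z$. If $D(t)$ were biholomorphic to $D_1$, then $E_t$ would be homogeneous, by Cartan's theorem on automorphisms of products. It would then be biholomorphic to the ball \cite{Won77}, contrary to Webster's theorem \cite{Web77}.

Put $L_t(\zeta,z)=\sum_j\frac{\partial\rho_t}{\partial\zeta_j}(\zeta)(\zeta_j-z_j)-\rho_t(\zeta)$. By the formula of Berndtsson and Andersson \cite{BA82}, there is a function $m_t(\zeta)$, smooth in $(t,\zeta)$ up to the boundary and nowhere zero, such that the kernel
$$-\rho_t(\zeta)\,m_t(\zeta)\,L_t(\zeta,z)^{-k-2}$$
reproduces $A^1(E_t)$. Denote its integral operator by $P_t$. For $t=0$ the kernel is a constant multiple of $(1-|\zeta|^2)(1-\langle z,\zeta\rangle)^{-k-2}$, whose modulus defines a bounded operator on $L^p$ for $1\leq p<\infty$ \cite{FR74}.

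By Gray's stability theorem, there is a smooth family of diffeomorphisms $\Xi_t:\overline{E_0}\ra\overline{E_t}$, with $\Xi_0=\mathrm{id}$, which preserve the complex tangent spaces of the boundaries. The function $L_t(\Xi_t\zeta,\Xi_tz)-L_0(\zeta,z)$ is $O(t)$ in $C^2$. At points $z=\zeta\in\partial E_0$ it vanishes, and so do its $z$-derivatives in complex tangential directions. By Taylor's formula it is $O(t|1-\langle z,\zeta\rangle|)$.

Also $\rho_t\circ\Xi_t=(1+O(t))\rho_0$. So the kernel of $P_t$, transported by $\Xi_t$, is $1+O(t)$ times the kernel of $P_0$. Thus $P_t$ is a bounded projection onto $A^p(E_t)$, and after this transport $\|P_t-P_0\|=O(t)$ on $L^p$. The same holds when $P_t$ acts in the first variable on $L^p(E_t;A^p(Z))$, where its range is $A^p(D(t))$. The restriction of $P_t$ to the range of $P_0$ is the required $O(t)$-isometry.

\emph{Case 2: $k=1$.}

Now $\dim Z\geq1$. For small $\tau\in\mc$, let $E_\tau=\{\zeta+\tau\bar\zeta:|\zeta|<1\}$, and put
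$$D(t)=\{(w,z):\ z\in Z,\ w\in E_{tz_1}\}.$$
The complement of $D(t)$ in $\mc\times Z$ is a union of holomorphic graphs over $Z$, so $D(t)$ is pseudoconvex.

The Faber operator $T_\tau$ is defined by
$$T_\tau f(\zeta+\tau/\zeta)=f(\zeta)+f(\tau/\zeta)-f(0),\qquad|\tau|<|\zeta|<1.$$
It maps $\mathcal O(\Delta)$ bijectively onto $\mathcal O(E_\tau)$. The inverse takes the nonnegative part of a Laurent series, and both operators are holomorphic in $\tau$. For $|\zeta|\geq1/2$ the right side is $f(\zeta)+O(|\tau|\|f\|)$. Inside the image of the circle $|\zeta|=1/2$ we have $T_\tau f=f+O(|\tau|\|f\|)$, by the maximum principle. Hence $T_\tau$ is an $O(|\tau|)$-isometry of $A^p(\Delta)$ onto $A^p(E_\tau)$. Applying $T_{tz_1}$ in the fiber over each $z$ gives an $O(t)$-isometry of $A^p(D_1)$ onto $A^p(D(t))$.

Suppose that $D(t)$ is biholomorphic to $D_1$. Then there is a biholomorphic map $\Psi$ from $D(t)$ onto a circled domain $D'$, with $\Psi(0)=0$ and $d\Psi(0)=\mathrm{id}$. The maps $R_\theta(w,z)=(e^{i\theta}w,e^{2i\theta}z)$ preserve $D(t)$. By Cartan's linearity theorem, $\Psi$ commutes with them. Thus $\Psi(w,z)=(w,z+w^2v)$ for some vector $v$.

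Being circled and invariant under all $R_\theta$, the domain $D'$ is invariant under $(w,z)\mapsto(w,e^{i\theta}z)$. For small $w$ its slice is $Z+w^2v$, so $v=0$. Hence $D(t)=D'$ is invariant under $(w,z)\mapsto(w,-z)$. This is false, since $E_\tau\neq E_{-\tau}$ for $\tau\neq0$.
\end{proof}

\end{document}
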